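# Exact bounds and re-entrant pairing instabilities in quasi-two-dimensional Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the growing pair modes of a confined two-component Fermi gas after an interaction quench, using the ladder $T$-matrix with all transverse levels. For any confinement, scattering length, temperature and polarization, the binding energy $|\Omega|$ and growth rate $\Delta$ obey the sharp inequality $\Delta^2+\Omega^2<2|\Omega|(\mu_\uparrow+\mu_\downarrow-\hbar^2q^2/4m)$. For chemical potentials below the trap quantum, we reduce the infinite matrix problem to one scalar equation and count its unstable roots exactly. At zero temperature this locates the cutoff of the instability and shows that the instability returns at arbitrarily large inverse scattering length. In tight traps, zero pair momentum grows fastest on the primary branch. Each re-entrant window, however, contains scattering lengths at which a spin-balanced gas is unstable only at nonzero momentum.

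## I. Introduction

Feshbach resonances allow an almost ideal Fermi gas to be made strongly interacting within a short time [1]. The early evolution is then dominated by the formation of molecules [2]. Pekker *et al.* [3] showed that two atoms can bind without a third partner, because the holes they leave in the Fermi sea take up the binding energy. This process appears as a pole of the many-body $T$-matrix in the upper half-plane. In polarized gases the fastest mode can carry momentum, while in balanced gases it was found at zero momentum [3,4].

Pietilä, Pekker, Nishida and Demler [5] extended the theory to a quasi-two-dimensional (quasi-2D) gas. Here Pauli blocking couples the transverse center-of-mass (c.m.) levels of the pair, and the $T$-matrix becomes an infinite matrix. Their numerical solution gave a confinement-dependent cutoff of the growth rate, a large shift of the binding energy, and weak additional poles from excited c.m. levels. They also reported that $q=0$ is always the most unstable momentum in a balanced gas. Later calculations with all transverse levels treated polarons [6] and equilibrium pairing [7,8]. The strictly 2D pole equation is elementary [9], but to our knowledge the quasi-2D poles have been known only numerically.

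In this paper we treat the equation of Ref. [5] analytically, without truncating the transverse levels. We confine all unstable poles to a half-disk, in analogy with Howard's semicircle theorem for shear flows [10]. We count them by the Nyquist method used for plasmas [11]. We then obtain the cutoff, growth rate and binding energy with controlled errors, and prove that there are re-entrant instabilities at arbitrarily strong binding. Finally, we show that the dominance of $q=0$ holds on the primary branch in tight traps but is false in general. All statements refer to the ladder approximation. The proofs are in the Appendices.

## II. Vacuum $T$-matrix

We set $\hbar=m=\omega_z=k_B=1$ and measure energies from the zero-point level. A pair with energy $E$ in c.m. level $N$ has the $T$-matrix $4\pi/[f_b-f(N-E)]$, where [5,12]

$$
f(x)=\ln\frac{\pi x}{B}+h(x),\qquad h(x)=\sum_{j\ge1}c_j\ln\Big(1+\frac{x}{2j}\Big),\qquad c_j=\frac{(2j-1)!!}{(2j)!!}. \tag{1}
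$$

Here $B\approx0.905$ [13] and $f_b=\sqrt{2\pi}\,\ell_z/a_{3D}$. The function $f$ increases from $-\infty$ to $\infty$ on $x>0$, and the vacuum binding energy is fixed by $f(\varepsilon_b)=f_b$. We will use

$$
\sum_{j\ge0}c_jt^j=\frac1{\sqrt{1-t}},\qquad \sum_{j\ge1}\frac{c_jt^j}{j}=2\ln\frac{2}{1+\sqrt{1-t}}. \tag{2}
$$

These give $h'(0)=\ln2$ and $f'(2M)=1/(2Mc_M)$ for integers $M\ge1$.

## III. Many-body $T$-matrix and Cooperon

Before the quench the gas is ideal, with temperature $T$ and chemical potentials $\mu_\sigma$. For a pair of frequency $\omega$ and in-plane momentum $\mathbf q$, define

$$
s=\mu_\uparrow+\mu_\downarrow,\qquad u=q^2/4,\qquad R=s-u,\qquad E=\omega+R. \tag{3}
$$

The Cooperon of Ref. [5] is a matrix $\mathcal T$ in the basis $e_N$ of c.m. oscillator states. With $F=-4\pi\mathcal T^{-1}$ and $n=n_1+n_2$, it is given by

$$
F(E)=\mathrm{diag}\,[f(N-E)-f_b]+\sum_{n_1,n_2}v_{n_1n_2}v_{n_1n_2}^{T}\int\frac{d^2k}{\pi}\,\frac{n_\uparrow+n_\downarrow}{k^2+n-E}. \tag{4}
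$$

The occupations are $n_\sigma=n_F(\xi_\sigma)$, where $\xi_{\uparrow,\downarrow}=\frac12|\mathbf k\pm\mathbf q/2|^2+n_{1,2}-\mu_{\uparrow,\downarrow}$. The vector $v_{n_1n_2}$ is the product $(2\pi)^{1/4}\varphi_{n_1}(z)\varphi_{n_2}(z)$ of single-particle oscillator functions, expanded in the $e_N$. In particular $v_{00}=e_0$.

The change to relative and c.m. coordinates, and completeness, give

$$
\sum_{n_1+n_2=n}v_{n_1n_2}v_{n_1n_2}^T=\sum_{0\le2j\le n}c_j\,e_{n-2j}e_{n-2j}^T,\qquad \sum_{n_2}v_{n_1n_2}v_{n_1n_2}^T=\sqrt{2\pi}\,\varphi_{n_1}^2(z). \tag{5}
$$

The last operator has norm at most $\sqrt2$, since $|\varphi_n|\le\pi^{-1/4}$. Thus, for $\mathrm{Im}\,E>0$, $F$ is a bounded perturbation of a diagonal operator with compact resolvent. With a suitable choice of signs,

$$
\langle e_{2M},v_{0,2l}\rangle=2^{-l}\Big[c_{l-M}\binom{2l}{2M}\Big]^{1/2}>0\qquad(0\le M\le l), \tag{6}
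$$

and the other components of $v_{0,2l}$ vanish. An unstable pole is a point with $\mathrm{Im}\,E>0$ at which $F(E)\chi=0$ has a nonzero solution. We write its frequency as $\omega=\Omega_q+i\Delta_q$.

**Semicircle bound.** For all values of the parameters, every unstable pole satisfies $|E|<R$ (Appendix A). Equivalently, $\Omega_q<0$ and

$$
\Delta_q^2+\Omega_q^2<2|\Omega_q|\Big(\mu_\uparrow+\mu_\downarrow-\frac{q^2}{4}\Big). \tag{7}
$$

Hence $\Delta_q<\mu_\uparrow+\mu_\downarrow-q^2/4$, and no mode grows if $\mu_\uparrow+\mu_\downarrow\le0$. The bound is sharp, because every point of the semicircle is approached in the 2D limit at $T=0$ (Appendix C).

Let $n_{2D}$ be the areal density per spin of a balanced gas. The population of the lowest subband alone gives $\mu\le T\ln(e^{2\pi n_{2D}/T}-1)$. At any confinement, therefore, $\Delta_q<4\pi n_{2D}$, and there is no instability for $T\ge2\pi n_{2D}/\ln2$.

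**Scalar equation.** Parity separates even and odd $N$. We now take $s<2$ and consider the even sector. We split off the channel $n_1=n_2=0$ by writing $F=g\,e_0e_0^T+\tilde F$, and define

$$
g=\ln(-E)+\int\frac{d^2k}{\pi}\frac{(n_\uparrow+n_\downarrow)_{00}}{k^2-E},\qquad W=-\tilde F_{00}+\tilde F_{0>}\tilde F_{>>}^{-1}\tilde F_{>0}. \tag{8}
$$

The index $>$ stands for $N\ge2$. The unstable poles are exactly the zeros of $\Phi=g-W$ in the upper half-plane. The function $W$ is meromorphic for $\mathrm{Re}\,E<2$. Its poles there are real and simple, and they represent dressed molecules in excited c.m. levels.

Let $R>0$, and let either $T>0$, or $T=0$ with equal populations. Appendix B shows that the number of unstable poles is

$$
N_u=\Theta[-\Phi(R)]-\Theta[-\Phi(-R)]+N_p-N_m. \tag{9}
$$

Here $\Theta$ is the step function and $N_p$ is the number of poles of $W$ in $(-R,R)$. The integer $N_m$ counts the zeros in $(-R,0)$ at which $\Phi$ decreases, which are stable molecules.

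In Eq. (9), $\Phi(R)$ means the limit of $\mathrm{Re}\,\Phi$ from the left, which may be $-\infty$. We assume $\Phi(R)\neq0$ and $\Phi(-R)\ne0,\infty$. A zero of order $p$ contributes $\lfloor p/2\rfloor$ to $N_m$, plus one if $\Phi$ changes from positive to negative there.

## IV. Molecule formation

We now consider a balanced gas at $T=0$ with $\varepsilon_F<1$, so that $s=2\varepsilon_F$. The odd sector is then stable (Appendix B).

The 2D Pauli integral over a Fermi disk of squared radius $\eta$ is elementary [14]. With $\kappa=\sqrt{-E}$ and $\mathrm{Re}\,\kappa>0$, we write it as

$$
G(E)=\int_{|\mathbf k-\mathbf q/2|^2<\eta}\frac{d^2k/\pi}{k^2-E}=\ln\frac Y\kappa,\qquad Y-\frac uY=\kappa+\frac{\eta-u}{\kappa},\qquad \mathrm{Re}\,Y>0. \tag{10}
$$

In this section $\eta=s$. Then $g=2\ln Y$ and

$$
\begin{aligned}
\tilde F&=\mathrm{diag}\Big[\ln\frac\pi B+h(-E),\,f(2-E),\,f(4-E),\dots\Big]-f_b+P,\\
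P&=2\sum_{l\ge1}G(E-2l)\,v_{0,2l}v_{0,2l}^T.
\end{aligned} \tag{11}
$$

**Cutoff.** Take $q=0$. Let $f_c$ be the infimum over $x>0$ of the lowest eigenvalue of $F(-x)+f_b$ in the even sector. The gas is unstable for every $f_b<f_c$. In the range $\varepsilon_b<2-s$, there is exactly one unstable pole for $f_b<f_c$ and none for $f_b>f_c$.

The cutoff is enclosed by an explicit one-variable minimum:

$$
\begin{gathered}
f_1-\frac{s^2}{20\,[f(2)-f_1]}\le f_c\le f_1,\\
f_1=\min_{x>0}\Big\{f(x)+2\sum_{j\ge0}\frac{c_j}{4^j}\ln\Big(1+\frac{s}{x+2j}\Big)\Big\}.
\end{gathered} \tag{12}
$$

This holds whenever $f_1<f(2)\approx3.1$ (Appendix B). For $\varepsilon_F=0.1$ one has $f_1\approx1.17$, and the two bounds differ by about $10^{-3}$. The cutoff is then at $\ell_z/a_{3D}\approx0.47$, consistent with the value of about $0.5$ in Ref. [5].

**Primary instability.** There is an $s_0>0$ such that the following holds for $s<s_0$ and all $\varepsilon_b\le1$ (Appendix C). Each $q$ has at most one unstable pole, and $\Delta_q$ decreases strictly with $|q|$ until it vanishes. At $q=0$, throughout the unstable range,

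$$
\begin{aligned}
\Omega_0&=-\frac{\varepsilon_b}{2}\Big[1+2s\ln\Big(1+\frac{\sqrt3}{2}\Big)+O(s^2)\Big],\\
\Omega_0^2+\Delta_0^2&=s\,\varepsilon_b\Big[1+s\ln\frac{7+4\sqrt3}{8}+O(s^2)\Big].
\end{aligned} \tag{13}
$$

Pauli blocking thus halves the binding energy in the 2D limit, and the first confinement correction to this ratio does not depend on the coupling. The largest growth rate is $s[1-s\ln2+O(s^2)]$. The constant in the second line also appears in the weak-coupling transition temperature of Ref. [8], as the BCS relation between gap and transition temperature requires.

**Re-entrance.** The cutoff is never final. For every $0<\varepsilon_F<1$ there are couplings $\lambda_j\to\infty$ and weights $w_j>0$ such that the gas is unstable at $f_b=\lambda_j+\delta$ for all small $\delta>0$ (Appendix D). The growth rate starts as $\ln\Delta_0=-w_j/2\delta+O(1)$.

For small $s$ the windows are separate. A fixed $\varepsilon_b$ that is not an even integer is stable at all $q$ once $s$ is small enough. Near each even $N\ge2$, $W$ has one pole, $E_N=N-\varepsilon_b+O(s)$. At fixed $E_N/s\in(0,1)$ it produces the growth rate

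$$
\Delta_0=\frac{\pi\rho_Ns^2\,[1+O(s)]}{\pi^2+\ln^2[(s-E_N)^2/(d_NE_N)]},\qquad d_N=Ne^{h(N)},\qquad \rho_N=\frac{4A_N^2}{f'(N)}, \tag{14}
$$

where

$$
A_{2M}=\sum_{l\ge1}\frac{\langle e_0,v_{0,2l}\rangle\langle v_{0,2l},e_{2M}\rangle}{2l}=\frac1{\sqrt{c_M}}\sum_{l\ge M}\binom lM\frac{c_l}{2l\,4^l}. \tag{15}
$$

For the first window, $\rho_2=(14-8\sqrt3)/3$. Equation (14) gives the strength of the weak additional poles noted in Ref. [5].

**Instability only at nonzero momentum.** For every even $N\ge2$ and sufficiently small $s$, the $N$th window contains an interval of $\varepsilon_b$, of width proportional to $s^2$, with two properties (Appendix D):

1. There is no unstable pole at $q=0$.
2. There is an unstable pole at a momentum of order $k_F$, with a growth rate of order $s^2$.

The mechanism involves the two-hole bound state that lies just below the continuum in two dimensions [14]. At $q=0$ the molecular level can sit close to this state and the continuum edge while remaining real. Increasing $q$ lowers the molecular level and raises the two-hole level, until the two collide and become complex.

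## V. Discussion

We have obtained a general bound on the unstable poles of the quasi-2D Cooperon, an exact count for $\mu_\uparrow+\mu_\downarrow<2\hbar\omega_z$, and their zero-temperature positions in tight traps. Inequality (7) relates two measurable quantities and does not contain the scattering length. Its proof treats each pair of transverse levels separately. It therefore also gives $|E|\le R$ for other transverse potentials and for the homogeneous 3D gas of Refs. [3,4].

The re-entrant windows are a many-body counterpart of inelastic confinement-induced resonances [15]. In those resonances anharmonicity couples the c.m. and relative motion. Here Pauli blocking does so in a perfectly harmonic trap.

The results have limits. We have not computed the small-$s$ thresholds, and the dominance of $q=0$ on the primary branch is proved only at $T=0$ in tight traps. The re-entrant rates are of order $\varepsilon_F^2/\hbar\omega_z$. Three-body processes, which the ladder approximation omits, and anharmonicity would have to be included before comparing these rates with experiment.

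## Appendix A: Semicircle bound

We first verify Eq. (10). For $\kappa>0$ the angular integration gives

$$
G=\int_0^\eta dt\,[(t-u+\kappa^2)^2+4u\kappa^2]^{-1/2}.
$$

The substitution $t-u+\kappa^2=\kappa(Y-u/Y)$ turns the integrand into $dY/Y$, with $Y=\kappa$ at $t=0$.

For $\mathrm{Re}\,\kappa>0$, neither root $Y$ is imaginary when $u>0$. An imaginary root would give $|Y-u/Y|\ge2\sqrt u$. But $\kappa+(\eta-u)/\kappa$ is imaginary only if $|\kappa|^2=u-\eta$, and its modulus is then below $2\sqrt u$. The two roots have product $-u$, so exactly one has positive real part, and it is analytic in $\kappa$. Equation (10) follows by continuation; the case $u=0$ is immediate. If $\eta>u$, taking real parts in Eq. (10) also gives $|Y|^2>u$.

Fix $E$ with $\mathrm{Im}\,E>0$, and write $\kappa=|\kappa|e^{-i\alpha}$ with $0<\alpha<\pi/2$. Consider the probability density

$$
\frac{\mathrm{Im}\,E}{2\pi\alpha\,|k^2-E|^2}
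$$

on the $\mathbf k$ plane. Let $p(t)$ be the probability of the disk in Eq. (10) with $\eta=u+|E|+t$, and set $p=0$ if $\eta\le0$. We claim that

$$
p(t)+p(t')\le1\quad\text{if }t+t'\le0, \tag{A1}
$$

with strict inequality if $t+t'<0$.

Write $Y=|Y|e^{i\psi}$. Then $p=\mathrm{Im}\,G/2\alpha=\frac12+\psi/2\alpha$, and Eq. (10) becomes

$$
\Big(|Y|+\frac u{|Y|}\Big)\sin\psi=\frac{t\sin\alpha}{|\kappa|},\qquad \Big(|Y|-\frac u{|Y|}\Big)\cos\psi=\frac{(2|E|+t)\cos\alpha}{|\kappa|}.
$$

So $\psi$ has the sign of $t$. For $t\neq0$, eliminating $|Y|$ gives

$$
\frac{t^2\sin^2\alpha}{\sin^2\psi}-\frac{(2|E|+t)^2\cos^2\alpha}{\cos^2\psi}=4u|E|.
$$

The left side decreases with $\sin^2\psi$. For $t>0$ it is smaller at $t$ than at $-t$. Hence $|\psi(t)|<|\psi(-t)|$, and so $p(t)+p(-t)\le1$. The last inequality is trivial if the smaller disk is empty. Since $p$ increases strictly wherever $\eta>0$, Eq. (A1) follows.

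Now combine Eqs. (1), (4) and (5) to obtain

$$
\mathrm{Im}\langle\chi,F\chi\rangle=-\mathrm{Im}\,E\sum_{n_1,n_2}|\langle v_{n_1n_2},\chi\rangle|^2\int\frac{d^2k}{\pi}\frac{1-n_\uparrow-n_\downarrow}{|k^2+n-E|^2}. \tag{A2}
$$

A Fermi function is an average of step functions whose edge is shifted by $x$, with the even weight $-n_F'(x)$. We use the shift $x$ for spin up and $-x$ for spin down. The two Fermi disks then have

$$
\eta_\uparrow=2(\mu_\uparrow-n_1+x),\qquad \eta_\downarrow=2(\mu_\downarrow-n_2-x).
$$

Their centers $\mp\mathbf q/2$ are equivalent under $\mathbf k\to-\mathbf k$.

Apply Eq. (A1) at the energy $E-n$. For every $x$,

$$
t_\uparrow+t_\downarrow=2\,(R-n-|E-n|).
$$

If $|E|\ge R$, this is nonpositive. It is strictly negative for $n\ge1$, because $E$ is not real. So every integral in Eq. (A2) is nonnegative, and those with $n\ge1$ are positive.

A vector orthogonal to all $v_{0n}$ with $n\ge1$ obeys $\varphi_0\chi\propto\varphi_0$. It is therefore constant in $z$, and being square integrable it vanishes. Thus $\mathrm{Im}\langle\chi,F\chi\rangle<0$ for all $\chi\neq0$ when $|E|\ge R$, which proves Eq. (7).

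## Appendix B: Counting the poles and locating the cutoff

**Properties of $W$.** At $T>0$, the factor $1-n_\uparrow-n_\downarrow$ has the sign of $\xi_\uparrow+\xi_\downarrow=k^2+n-R$. At $T=0$ it is nonnegative wherever this sum is positive.

For $s<2$, every even channel other than $(0,0)$ has $n\ge2>R$. Equation (A2) without its $(0,0)$ term then gives $\mathrm{Im}\langle\chi,\tilde F\chi\rangle<0$ for $\mathrm{Im}\,E>0$. Hence $\tilde F_{>>}$ is invertible there, and the unstable poles are the zeros of $\Phi$. The same argument excludes odd-sector poles at $T=0$ and $\varepsilon_F<1$, since at most one atom of an odd channel lies in the occupied subband.

The vector $\chi=e_0-\tilde F_{>>}^{-1}\tilde F_{>0}$ satisfies

$$
W=-\langle\chi,\tilde F\chi\rangle,\qquad \Phi=\langle\chi,F\chi\rangle.
$$

Therefore $\mathrm{Im}\,W>0$ in the upper half-plane, and $\mathrm{Im}\,\Phi<0$ in its part $|E|\ge R$. Since $\tilde F$ is analytic for $\mathrm{Re}\,E<2$, $W$ is meromorphic there and real on the real axis. Its poles must then have the form $r/(E_p-E)$ with $E_p$ real and $r>0$.

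**Proof of Eq. (9).** For $E>0$ we have $\mathrm{Im}\,g(E+i0)=-\pi\bar L(E)$, where $\bar L$ is the angular average of $1-n_\uparrow-n_\downarrow$ at $k^2=E$ in the channel $(0,0)$. This average has the sign of $E-R$. For $T>0$ that was noted above. For the balanced gas at $T=0$, more than half of the circle $k^2=E$ lies in the Fermi disk exactly when $E<R$.

It follows that $\mathrm{Re}\,g\to+\infty$ logarithmically as $E\to0$. Elsewhere $g$ is continuous up to the real axis, except at $E=s$ when $T=q=0$, where $\mathrm{Re}\,g\to-\infty$.

We apply the argument principle to a half-disk of radius slightly larger than $R$, passing above the real zeros and singularities. On the arc we choose $\arg\Phi\in(-\pi,0)$. On the real segment from $-R$ to $R$ we have $\mathrm{Im}\,\Phi\ge0$, and we write $\arg\Phi=2\pi k+\vartheta$ with $0\le\vartheta\le\pi$. The integer $k$ evolves as follows.

- At the left end, $k=-\Theta[-\Phi(-R)]$.
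- At a pole of $W$, $\Phi$ goes from $-\infty$ to $+\infty$ and its phase increases by $\pi$. This raises $k$ by one.
- At a zero of order $p$ the phase decreases by $p\pi$. This lowers $k$ by the contribution of that zero to $N_m$.
- On $(0,R)$ there are no zeros, because $\mathrm{Im}\,\Phi>0$.
- At $E=R$, $\Phi$ returns to the lower half-plane. This adds one turn exactly when $\Phi(R)<0$.

The total winding number is Eq. (9).

**The cutoff.** Take $T=q=0$, so that $\Phi(s)=-\infty$. If $f_b<f_c$, then $F(-x)>0$ and hence $\Phi(-x)>0$ for all $x>0$. Equation (9) gives $N_u=1+N_p$.

If $\varepsilon_b<2-s$, then $\tilde F_{>>}>0$ for real $E\le s$, because $P\ge0$. So $N_p=0$. If in addition $f_b>f_c$, then $\Phi(-x)<0$ for some $x>0$. Now $\Phi$ is nonincreasing on $E\le-s$, since $\mathrm{Im}\,\Phi<0$ just above that ray. Thus either $\Phi(-s)<0$, or $\Phi(-s)>0$ and $N_m\ge1$. Both cases give $N_u=0$. The remaining case $\Phi(-s)=0$ occurs for at most one coupling, because $\partial\Phi/\partial f_b=-\|\chi\|^2$. An unstable pole at that coupling would persist at neighboring ones, so there is none.

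To prove Eq. (12), let $K=F(-x)+f_b$ and let $\lambda$ be its lowest eigenvalue. The expression in braces is $K_{00}$, which gives $f_c\le f_1$. Also $K_{>>}\ge f(2)$. Whenever $\lambda\le f_1$, eliminating $N\ge2$ gives

$$
\lambda=K_{00}-K_{0>}(K_{>>}-\lambda)^{-1}K_{>0}\ge f_1-\frac{\|K_{>0}\|^2}{f(2)-f_1}.
$$

Since $0<G(-x-2l)\le s/2l$, Eq. (6) gives $0<K_{N0}\le2sA_N$.

From Eq. (2), $\sum_l\binom lMc_l4^{-l}=(2/\sqrt3)\,c_M3^{-M}$. Using this in Eq. (15) with $l\ge M$, and summing the case $M=1$ directly, we find

$$
A_2=\frac{2/\sqrt3-1}{\sqrt2},\qquad A_{2M}^2\le\frac{c_M}{3M^2\,9^M}. \tag{B1}
$$

Here $A_2^2<0.0120$, and the terms with $M\ge2$ add up to less than $0.0005$. Hence $\|K_{>0}\|^2\le s^2/20$, which proves Eq. (12).

## Appendix C: Primary instability

Let $\varepsilon_b\le1$, $|E|\le\frac12$ and $u<s\ll1$. All error terms below are uniform in these variables. Expanding Eq. (10) gives

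$$
G(E-2l)=\frac{s}{2l-E}-\frac{s(s/2+u)}{(2l-E)^2}+O(s^3). \tag{C1}
$$

Since $G$ is analytic in $u$, Eq. (5) shows that $P$ and $\partial_uP$ are $O(s)$ in norm. The diagonal part of $\tilde F_{>>}$ has real part at least $f(3/2)-f(1)>0$. Hence $W$ is analytic in the disk, and

$$
W=\ln\varepsilon_b+h(\varepsilon_b)-h(-E)-P_{00}+O(s^2),\qquad \partial_uW=O(s). \tag{C2}
$$

Set $\beta=e^{W/2}$ and $\beta_0=\sqrt{\varepsilon_b}$. The ratios $\beta/\beta_0$ and $\beta_0/\beta$ are bounded, as are their $E$ derivatives on $|E|\le\frac14$. The pole condition is $Y=\beta$, so an unstable pole satisfies

$$
Q(\kappa)\equiv\kappa^2-\kappa U+R=0,\qquad U=\beta-u/\beta. \tag{C3}
$$

It also has $|\kappa|^2<R$, $\mathrm{Re}\,\kappa>0>\mathrm{Im}\,\kappa$ and $u<|\beta|^2$.

**Location and uniqueness.** Because $u<|\beta|^2$, the function $U$ and its $E$ derivatives are $O(\beta_0)$. As $U$ is real for real $E$, we have $\mathrm{Im}\,U=O(\beta_0\,\mathrm{Re}\,\kappa\,\mathrm{Im}\,\kappa)$. The imaginary part of $\kappa+R/\kappa=U$ then gives

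$$
1-R/|\kappa|^2=O(\beta_0|\kappa|).
$$

Thus $|\kappa|^2$ is close to $R$ and $|U|=O(\sqrt s)$. From $|\beta|\le|U|+\sqrt u$ we conclude that $\beta_0=O(\sqrt s)$.

The second $\kappa$ derivative of $\kappa U$ is $O(\beta_0|\kappa|)$. Every second divided difference of $Q$ in the disk $|\kappa|\le\sqrt R$ is therefore $1+O(\beta_0\sqrt R)$, and cannot vanish. So $Q$ has no zeros there other than $\kappa$ and $\bar\kappa$, and

$$
Q'(\kappa)=(\kappa-\bar\kappa)(1+\zeta),\qquad \zeta=O(\beta_0\sqrt R).
$$

**Monotonicity.** Implicit differentiation of Eq. (C3), with $E=-\kappa^2$, gives

$$
\frac{d\Delta_q}{du}=\frac{1}{|\mathrm{Im}\,\kappa|}\,\mathrm{Re}\,\frac{\kappa\,\partial_uQ}{1+\zeta}.
$$

By Eq. (C2), $\partial_uQ=-1+\kappa/\beta+O(s\beta_0|\kappa|)$. Using $Q=0$,

$$
\kappa\,\partial_uQ=-\frac R\beta-\frac{u\kappa}{\beta^2}+O(s\beta_0R).
$$

The phase of $\beta^2$ is $\mathrm{Im}\,W=O(\mathrm{Re}\,\kappa\,\mathrm{Im}\,\kappa)$. Hence $\mathrm{Re}(\kappa/\beta^2)>0$, and $\mathrm{Re}(R/\beta)\ge cR/\beta_0$ with a constant $c>0$. The factor $1+\zeta$ changes the result by

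$$
O(\beta_0\sqrt R)\,(R/\beta_0+\sqrt R)=O(s)\,R/\beta_0.
$$

So $d\Delta_q/du<0$ for small $s$. As $u$ is lowered, the pole stays simple, stays within $|E|<s$ and moves away from the real axis. It therefore continues to $q=0$, where it grows fastest.

**Expansion.** Let $\gamma=\ln[4/(2+\sqrt3)]$. For $E=O(s)$, Eqs. (2), (6) and (C1) give $P_{00}=2\gamma s+O(s^2)$. At $q=0$ the pole equation is $(E-s)^2+Ee^W=0$, and $\varepsilon_b=O(s)$. It becomes

$$
(E-s)^2+\tilde\varepsilon E(1+E\ln2)+Z(E)=0,\qquad \tilde\varepsilon=\varepsilon_b(1+\varepsilon_b\ln2-2\gamma s).
$$

The remainder $Z$ is real analytic and $O(\varepsilon_bs^3)$ on $|E|\le2s$.

Replace $Z$ by its linear interpolant at the two roots $E$ and $\bar E$. By Cauchy's estimate its slope is $O(\varepsilon_bs^2)$. The roots then solve a real quadratic equation. Their sum and product, in the variable $\omega=E-s$, are

$$
2\Omega_0=-\frac{\tilde\varepsilon(1+2s\ln2)}{1+\tilde\varepsilon\ln2}+O(\varepsilon_bs^2),\qquad |\omega|^2=\frac{s\tilde\varepsilon(1+s\ln2)}{1+\tilde\varepsilon\ln2}+O(\varepsilon_bs^3).
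$$

This is Eq. (13).

**Sharpness of Eq. (7).** Let $s\to0$ at fixed $u/s$ and $\varepsilon_b/s$. Equation (C3) tends to a quadratic with $U=\beta_0-u/\beta_0$. As $\beta_0$ runs from $\sqrt u$ to $\sqrt R+\sqrt s$, $U$ runs from $0$ to $2\sqrt R$, and the root covers the whole semicircle $|E|=R$. By Hurwitz's theorem each of these points is a limit of unstable poles.

## Appendix D: Re-entrant instabilities

**Infinitely many onsets.** Fix $0<s<2$ and $q=0$. Write $\tilde F(s)=\tilde K-f_b$ and $y=\tilde K_{>0}$, so that

$$
W(s)=f_b-\tilde K_{00}+\langle y,(\tilde K_{>>}-f_b)^{-1}y\rangle.
$$

By Eq. (6) and $G(s-2l)>0$, all components of $y$ and all off-diagonal elements of $\tilde K$ are positive. Choose a constant $c$ that makes the diagonal of $\tilde K_{>>}+c$ positive too. Then, for every power $p$,

$$
[(\tilde K_{>>}+c)^py]_N\ge(\tilde K_{NN}+c)^py_N.
$$

If $y$ were a finite combination of eigenvectors, the left side would be at most $C^p\|y\|$ with $C$ independent of $N$. This is impossible, because $\tilde K_{NN}\to\infty$. Hence $y$ has weights $w_j>0$ on eigenvalues $\lambda_j\to\infty$.

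At $f_b=\lambda_j+\delta$ we have $W(s)=-w_j/\delta+O(1)$. For $|E-s|\ll\delta$, the resolvent identity gives $W(E)-W(s)=O(|E-s|/\delta^2)$. Put $E=s+i\sqrt s\,e^{W(s)/2}z$. On $|z-1|\le\frac12$,

$$
\Phi=2\ln(s-E)-\ln(-E)-W(E)=2\ln z+o(1)\qquad(\delta\to0^+).
$$

Rouché's theorem gives an unstable pole near $z=1$.

**Windows at small $s$.** Equation (10) gives $g(-R)=2\ln(\sqrt R+\sqrt s)$ and $g(R)=\ln u$. Both tend to $-\infty$ as $s\to0$. For fixed $\varepsilon_b$ that is not an even integer, $W$ remains bounded on $|E|\le s$. Equation (9) then gives $N_u=0$ for every $q$.

Now let $\varepsilon_b=N+O(s)$ with $N\ge2$ even. In Eq. (11), all diagonal elements other than those of $e_0$ and $e_N$ stay away from zero. Eliminating the corresponding states changes the remaining $2\times2$ block by $O(s^2)$. For $E=O(s)$, its off-diagonal element is $2sA_N+O(s^2)$, and its $NN$ element has a simple zero $E_N$ with slope $-f'(N)+O(s)$. Thus

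$$
W=\ln d_N+\frac{\rho_Ns^2[1+O(s)]}{E_N-E}+O(s). \tag{D1}
$$

The level $E_N$ is tuned continuously by $\varepsilon_b$. By Eq. (C1), its momentum dependence is

$$
E_N(u)=E_N(0)-\sigma_Nsu+O(s^3),\qquad \sigma_N=\frac{2}{f'(N)}\sum_{l\ge1}\frac{\langle e_N,v_{0,2l}\rangle^2}{(2l)^2}>0.
$$

At $q=0$, $g$ continues through the interval $(0,s)$ as $\ln[(s-E)^2/E]+i\pi$. The equation $g=W$ takes the form

$$
E-E_N=-\frac{\rho_Ns^2[1+O(s)]}{g(E)-\ln d_N+O(s)}.
$$

At fixed $E_N/s\in(0,1)$ this is a contraction on a disk of radius $O(s^2)$ about $E_N$. Its fixed point gives Eq. (14).

**Instability only at nonzero momentum.** Set $E=-s^2x$, $u=s\nu$ with $\nu<1$, and $E_N(0)=-s^2x_0$. As $s\to0$, Eqs. (10) and (D1) give

$$
\Phi\to\ln\frac{x_h}{x}-\frac{\rho_N}{x-x_0-\sigma_N\nu},\qquad x_h=\frac{(1-\nu)^2}{d_N}. \tag{D2}
$$

The convergence is locally uniform away from the cut and the pole. The zeros of the limit solve

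$$
x_0+\sigma_N\nu=X(x)\equiv x-\frac{\rho_N}{\ln(x_h/x)},\qquad X'(x)=1-\frac{\rho_N}{x\ln^2(x_h/x)}.
$$

On $0<x<x_h$, the function $x\ln^2(x_h/x)$ rises from zero to $4x_h/e^2$ and returns to zero. If $\rho_N<4x_h/e^2$, then $X$ has a nondegenerate local minimum $X_-(\nu)$, followed by a nondegenerate local maximum $X_+(\nu)$. The two merge at the value $\nu_*<1$ where $\rho_N=4x_h/e^2$. Both $X_\pm$ decrease with $\nu$, because $\partial X/\partial x_h>0$.

We check that $\nu_*>0$, that is, $\rho_Nd_N<4/e^2\approx0.54$. By Eq. (2), $h(2)\le\sum_{j\ge1}c_j/j=2\ln2$. So $d_2\le8$ and $\rho_2d_2<0.39$. Since $f'\le1$ on $[2,\infty)$, we also have $d_{2M}\le8e^{2M-2}$. For $M\ge2$, Eq. (B1) then gives

$$
\rho_{2M}d_{2M}\le\frac{64\,c_M^2}{3M e^2}\Big(\frac{e^2}{9}\Big)^M<\frac{3}{2e^2}.
$$

The condition therefore holds for every even $N\ge2$.

Choose $x_0$ with $X_-(0)<x_0<X_+(0)$. At $\nu=0$ there is a simple real zero with $X'>0$. At this zero the $x$ derivative of Eq. (D2) equals $X'\ln^2(x_h/x)/\rho_N>0$, so $\Phi$ decreases with $E$. The zero persists for small $s$, and hence $N_m\ge1$. We also have $N_p=1$, $\Phi(s)=-\infty$ and $\Phi(-s)<0$. Equation (9) gives $N_u=1-N_m$, which forces $N_u=0$ at $q=0$.

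Now increase $\nu$. The difference $x_0+\sigma_N\nu-X_+(\nu)$ is strictly increasing and is negative at $\nu=0$. It is positive at $\nu_*$, since there

$$
X_+(\nu_*)=X_-(\nu_*)<X_-(0)<x_0.
$$

It therefore vanishes at some $\nu_1\in(0,\nu_*)$. For $\nu$ slightly above $\nu_1$, the double zero at the nondegenerate maximum splits into a complex-conjugate pair.

By Hurwitz's theorem, for all sufficiently small $s$ the full function $\Phi$ has a zero in the upper half-plane at $q=2\sqrt{\nu s}$, with $\Delta_q$ of order $s^2$. Compactness makes the choice of $s$ uniform on closed subintervals of $(X_-(0),X_+(0))$. This proves both properties stated at the end of Sec. IV.
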